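# Three zero-sum sets with nondecreasing diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein, Grynkiewicz and Yerger determined the least $N$ such that every 2-colouring of $[1,N]$ contains three successive monochromatic $m$-sets of nondecreasing diameter. We prove the Erdős–Ginzburg–Ziv generalization of their theorem for every $m\ge2$: the same $N$ suffices when the colours come from any abelian group of order $m$ and the sets are required to have sum zero. This is sharp for $\mathbb Z_m$. For $t$ sets, we show that both the two-colour number and the $\mathbb Z_m$ number have order $mt$, uniformly in $m$ and $t$.

## 1. Introduction

All intervals are intervals of integers, and $\operatorname{diam}B=\max B-\min B$. Sets $B_1,\dots,B_t$ form a *$t$-chain* if $\max B_i<\min B_{i+1}$ and $\operatorname{diam}B_i\le\operatorname{diam}B_{i+1}$ for all $i<t$.

Let $f_t(m)$ be the least $N$ such that every 2-colouring of $[1,N]$ has a $t$-chain of monochromatic $m$-sets. For an abelian group $G$ of order $m$, let $z_t(G)$ be the least $N$ such that every colouring $\Delta:[1,N]\to G$ has a $t$-chain of $m$-sets, each with colour sum $0$. If only the colours $0,1\in\mathbb Z_m$ are used, an $m$-set has sum zero exactly when it is monochromatic. Hence $f_t(m)\le z_t(\mathbb Z_m)$.

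**Known results.** Bialostocki, Erdős and Lefmann [2] proved $f_2(m)=z_2(\mathbb Z_m)=5m-3$ and $8m-4\le f_3(m)\le10m-6$. Bernstein, Grynkiewicz and Yerger [1] proved that, for $m\ge 2$,
$$f_3(m)=8m-5+\left\lfloor\frac{2m-2}{3}\right\rfloor+\delta,$$
where $\delta=1$ if $m\in\{2,5\}$ and $\delta=0$ otherwise.

Zero-sum generalizations are a stated motivation of [1], but to my knowledge they have been established only for two sets; see also Grynkiewicz [6]. They are not automatic: Yerger [8] showed that for two sets of different sizes the zero-sum number can exceed the two-colour number.

For general $t$, O'Neal and Schroeder [7] treated pairs, obtaining the formula $f_t(2)=5t-4$ (which does not apply to $t\le3$). For general $m$, Bialostocki and Wilson [3] proved the upper bound $((t-1)^2+1)(2m-1)$ for the easier problem in which the diameters may be monotone in either direction.

**New results.**

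**Theorem A.** *For every abelian group $G$ of order $m\ge2$,*
$$z_3(G)\le 8m-5+\left\lfloor\frac{2m-2}{3}\right\rfloor+\delta ,$$
*with equality for $G=\mathbb Z_m$. Thus $z_3(\mathbb Z_m)=f_3(m)$ for every $m\ge 2$.*

The upper bound of [1] is the special case of colourings with values in $\{0,1\}\subseteq\mathbb Z_m$. The only results we use from [1] are the lower bound and the case $m=2$, where the two problems coincide.

**Theorem B.** *Let $|G|=m\ge3$. For every $t\ge1$ we have $z_t(G)\le(4m-1)(3t-2)$, even if the $t$ diameters are required to be equal. For $t\ge10$,*
$$4(m-1)(\sqrt t-3)^2<f_t(m)\le z_t(\mathbb Z_m)\le(4m-1)(3t-2).$$

In particular, the quadratic bound of [3] can be replaced by a linear one.

As in [1], the proof of Theorem A cuts the interval at the earliest set of diameter at least $2m-2$. The device of fixing two endpoints and applying an addition theorem to the points between them appears in work on two sets, for example [8].

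## 2. Tools

Throughout, $|G|=m\ge3$ and $k=m-1$. A *block* is an $m$-set of integers with colour sum zero. Every block has diameter at least $k$. An *$X$-point* is a point of colour $X$, and the *ends* of a set are its minimum and maximum.

Any set of at least $m$ points of one colour contains a block with the same ends. We say that the set *spans* this block. Adding a constant to all colours, or applying an automorphism of $G$, does not change the blocks. We use these normalizations freely.

We need three known facts.

* **(D)** Any $|K|$ elements of a finite abelian group $K$ have a nonempty subfamily with sum zero. (Consider partial sums.)
* **(EGZ)** Any $m+|K|-1$ points coloured in one coset of a subgroup $K\le G$ contain a block. This follows by applying the Erdős–Ginzburg–Ziv theorem [5] in $K$ a total of $m/|K|$ times.
* **(DGM)** (DeVos, Goddyn and Mohar [4].) Given a sequence in $G$ of length at least $n$, let $\Sigma$ be the set of sums of its $n$-term subsequences. Let $H$ be the stabilizer of $\Sigma$, and let $v_Q$ be the number of terms in the coset $Q\in G/H$. Then
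$$|\Sigma|\ge|H|\Big(1-n+\sum_Q\min(n,v_Q)\Big).$$

**Lemma 1.** *Let $S$ be a set of at least $m+|K|-1$ points coloured in a coset of $K\le G$. Suppose no block in $S$ contains both ends of $S$. Let $T$ be $S$ without its ends. Then one of the following holds.*

*(i) $K=G$, and $T$ has exactly two colours. Each is used at least $k$ times, and their difference generates $G$.*

*(ii) For some subgroup $H<K$ of index $h\ge2$, all but at most $h-2$ points of $T$ are coloured in one coset of $H$. If $h=m$ and there are exactly $m-2$ exceptions, then exactly one element of $G$ is not the sum of the colours of $m-2$ points of $T$.*

*Proof.* Translate the colours into $K$ and apply (DGM) to $T$ with $n=m-2$. By hypothesis $\Sigma\ne K$. So $H$ has index $h\ge2$ in $K$, and $|\Sigma|\le(h-1)|H|$. Therefore
$$\sum_Q\min(n,v_Q)\le n+h-2<|T|.$$
Some coset has $v_Q>n$, and the others contribute at most $h-2\le n$ to the sum.

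If no other coset has $v_Q>n$, then (ii) holds, with its last assertion following from (DGM). Otherwise $h=m$, and there are exactly two colours, each used more than $n$ times. Then $\Sigma$ is a progression with $m-1$ terms and trivial stabilizer, so its difference has order $m$. ∎

**Lemma 2.** *Let $D\ge2k$ and $\lambda\ge2$. Let $W$ be an interval of $D+\lambda$ points containing no block of diameter at least $D$. Then $W$ has one of the following types.*

*(a) $W$ has exactly two colours, each used at least $m$ times, and their difference generates $G$. The first $\lambda$ points have one colour and the last $\lambda$ have the other.*

*(b) One colour is used on all but at most $k$ points, and $\lambda\le k$.*

*(c) $\lambda\le m/2$, and $W$ contains a block of diameter at most $2k-\lambda$.*

*In every case, a colour used at least $m$ times lies within $D$ consecutive points.*

*Proof.* The last sentence is immediate. It also shows that the first assertion of (b) implies $\lambda\le k$. Apply Lemma 1 to $W$ with $K=G$, noting that $|W|\ge2m$.

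*Suppose (i) holds.* Normalize the colours of $T$ to $0,1\in\mathbb Z_m$. The sums of $m-2$ points of $T$ are $0,\dots,m-2$, so the colours of the two ends add up to $1$.

Suppose the left end has colour $j\in[2,k]$. Together with $m-j$ ones and $j-1$ zeros it forms a block, which we may choose to contain $\max T$. This block has diameter $D+\lambda-2\ge D$, a contradiction. So the ends have colours $0$ and $1$. Both colours occur at least $m$ times, and (a) follows.

*Suppose (ii) holds with $H=\{0\}$.* Normalize the dominant colour to $0$. If (b) fails, both ends are nonzero and $T$ has exactly $m-2$ nonzero points. There are at least $m$ zeros.

The only element that is not a sum of $m-2$ points of $T$ is $-\Delta(\min W)-\Delta(\max W)$. Hence some $m-2$ points of $T$ have sum $-\Delta(\min W)$. Add $\min W$ and a further zero, chosen so that the resulting block contains the last zero. This block has diameter less than $D$, so the last $\lambda$ points of $W$ are nonzero. By symmetry, so are the first $\lambda$. Thus $2\lambda\le m$, and the first $m$ zeros have diameter at most $k+m-2\lambda\le2k-\lambda$. This is (c).

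*Suppose (ii) holds with $u=|H|>1$.* Then $hu=m$, so $h+u\le m/2+2\le m$. Translate the dominant coset to $H$. By (EGZ), any $m+u+h-3$ consecutive points of $T$ contain a block, and its diameter is at most $2k-m/2$. So (c) follows once we prove $\lambda\le h+u-2$.

Suppose instead that $\lambda\ge h+u-1$. Take a block $B\subseteq W$ of largest diameter. Call the points of $W\setminus[\min B,\max B]$ *outside*; there are at least $\lambda$ of them. At least $m-h\ge u$ points of $B$ other than its ends are coloured in $H$.

If $u$ outside points are coloured in $H$, pair them with $u$ such points of $B$. By (D), the colour differences of some nonempty set of pairs add up to zero. Exchanging those pairs gives a block of larger diameter, a contradiction.

Consequently the outside consists of $u-1$ points coloured in $H$ and $h$ other points, and the latter include both ends of $W$. Pair these $h+u-1\le m$ points with distinct points of $B$, pairing $\min W$ with $\min B$ and $\max W$ with $\max B$. All of $B$ is coloured in $H$. By (D) in $G/H$, a nonempty subfamily of the $h$ exceptional differences has its sum in $H$. Apply (D) in $H$ to this sum and the other $u-1$ differences. Again an exchange gives a block of larger diameter, a contradiction. ∎

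The next lemma is a standard partial-sum argument.

**Lemma 3.** *Let $1\le n\le k-1$, and let $g_1,\dots,g_n\in\mathbb Z_m$ be not all equal to $1$. Then some nonempty subfamily has sum $-i$ with $0\le i\le k-n$.*

*Proof.* Otherwise every nonempty subsum lies in $I=\{1,\dots,n\}$. In any ordering the $n$ partial sums are distinct, so they fill $I$. Exchanging the first two terms changes only the first partial sum. Hence all the terms equal one element $g\in I$, and $I=\{g,2g,\dots,ng\}$. So at most one $x\in I$ has $x+g\notin I$. But if $g\ge2$, both $n+1-g$ and $n+2-g$ have this property. ∎

## 3. Proof of Theorem A

It remains to prove the upper bound for $m\ge3$. Put
$$q=\lfloor2k/3\rfloor+\delta,\qquad \rho=k-q-1,\qquad M=6k+2+q.$$
One checks directly that
$$0\le2\rho\le q,\qquad \rho<q,\qquad 2q\ge k,\qquad 2q\ge k+1\ \text{ if }k\ge3. \tag{1}$$
Moreover, $\rho=0$ for $k\le4$, and $q=2\rho$ implies $k\ge7$ and $\rho\ge2$.

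The interval $[-2k,M]$ has the number of points stated in the theorem. Suppose, for a contradiction, that a colouring $\Delta$ of it has no 3-chain of blocks. By (EGZ), $[-2k,0]$ contains a block, and its diameter is at most $2k$. Hence:

**(C)** *There is no 2-chain in $[1,M]$ whose first block has diameter at least $2k$.*

### Step 1. Head and tail

The interval $[1,3k+1]$ contains a block of diameter at least $2k$. Otherwise Lemma 2 with $\lambda=m$ gives type (a), and hence two successive blocks of diameter $k$. Any block in $[3k+2,5k+2]$ would then complete a 3-chain.

Let $y=2k+1+w$ be the least right end of a block in $[1,M]$ of diameter at least $2k$. Among such blocks ending at $y$, let $B$ have the least diameter, $2k+\alpha$. Thus $0\le\alpha\le w\le k$. Put $\beta=k-w$.

Call $[1,y-1]$ the *head* and $[y+1,M]$ the *tail*. The tail has $\ell=3k+1+q+\beta$ points. By (C), Lemma 2 applies to it with $D=2k+\alpha$ and
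$$\lambda=k+1+q+\beta-\alpha\ge q+1>m/2.$$
So the tail has type (a) or (b).

Let $s$ be the least diameter of a block in $[-2k,y-1]$. Then
$$\lambda\le s. \tag{2}$$
Otherwise $\lambda\ge s+1\ge m$, so the tail has type (a). Its initial and final runs then each contain a block of diameter $s$, giving a 3-chain.

### Step 2. The structure of the head

If $w\ge2$, Lemma 2 applies to the head, with $D=2k$ and with $w$ in place of $\lambda$. Suppose for now that the head has type (a) or (b), and fix that type. In type (a), call its initial colour $P$ and its final colour $X$. In type (b), let $X$ be the dominant colour. Normalize $X=0$.

List the $X$-points of the head as $x_1<\dots<x_{k+\xi}=x_*$, where $\xi\ge1$. Let $\sigma$ be the number of other points in $[x_1,x_*]$, and let $\tau$ be the number of other points in $[x_\xi,x_*]$. The block
$$A=\{x_\xi,\dots,x_{k+\xi}\}$$
has diameter $d=k+\tau$. We claim that
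$$\tau\le\sigma\le k-\xi,\qquad\alpha\le\xi,\qquad s\le k+\beta+\lfloor w/2\rfloor. \tag{3}$$
The first assertion holds because $x_*-x_1<2k$. In type (b) we have $\xi\ge w$, so $\sigma\le\beta$, and the other assertions follow.

In type (a), normalize $P=1$. The $P$-points lie in $[1,2k]$, which contains $\beta+\xi$ points of colour $X$. So $s\le k+\beta+\xi$. Also $s\le d\le k+\beta+w-\xi$. Together these give the bound on $s$.

Now let $j=\Delta(y)\in[0,k]$. If $j=0$, then $B$ has colour $X$, so $\min B>w$ and $\alpha=0$. Suppose $j\ne0$. There are at least $m$ points of colour $P$ in the head, so $\xi<w$. The interval $[w+1-\xi,y-1]$ begins with a $P$-point and contains exactly $k$ of them. Taking $y$, together with $m-j$ of these points including the first, and $j-1$ points of colour $X$, shows that $\alpha\le\xi$. This proves (3). If $j,\xi\ge2$, we can start one point later. Thus
$$\text{in type (a), }\ \alpha=\xi\ge2\ \text{ implies }\ \Delta(y)=P. \tag{4}$$

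By (3), $s\le d\le2k-\alpha$. The inequality $s\le2k-\alpha$ also holds in the cases we set aside. For $w=0$, use a block in $[-2k,0]$. For $w=1$, the head contains a block by (EGZ), and its diameter is less than $2k$. For type (c), use the block supplied by Lemma 2.

So (2) always gives $\beta\le\rho$, that is, $w\ge q+1>m/2$. The head therefore does have type (a) or (b). From (2) and (3) we obtain
$$q+1+\beta+\sigma\le\lambda\le s\le d=k+\tau,\qquad\lambda+\xi\ge k+1+q. \tag{5}$$

**Claim 1.** $\Delta(y)\ne X$.

*Proof.* Suppose $\Delta(y)=X$. In type (a) we saw that $\alpha=0$. Then $\lambda=k+1+q+\beta>s$ by (1) and (3), contradicting (2).

In type (b), $\lambda\le d\le k+\beta$ gives $\alpha\ge q+1>\beta$. Hence $\alpha+\xi>k$. Replace $y$ in $B$ by an $X$-point of the head not in $B$, choosing $x_*$ if it is available. The new block lies in the head and contains both $\min B$ and $x_*$. So $x_*-\min B<2k$, that is, $x_*<y-\alpha$. It follows that $x_1\le y-\alpha-k-\xi<y-2k$.

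For $1\le i\le\xi+1$ there is a block of colour $X$ with ends $x_i$ and $y$. The longest has diameter greater than $2k$. The shortest has diameter at most $2k$, since the head has at most $k$ points of other colours. Successive diameters differ by at most $\sigma+1$, so one of them lies in $[2k,2k+\sigma]$. Thus $\alpha\le\sigma\le\beta$, a contradiction. ∎

We also record a counting bound.

**(S)** *Suppose $n$ points of one colour lie after $x_*$, with $\gamma$ other points between their ends. Then $n\le2d+\gamma+1$.*

Otherwise the first $d+1$ of them span a block with diameter in $[d,d+\gamma]$, and the rest span a block of diameter at least $d+\gamma$. With $A$, these form a 3-chain.

### Step 3. The tail does not have type (b)

Suppose it does. Let its dominant colour $U$ occur $n$ times, with $\gamma$ other points between the first and last occurrences. Then $n\ge2k+1+q+\beta$ and $n+\gamma\le2k+\alpha$. So $\alpha\ge q+1+\beta+\gamma$. By (S) and $d\le2k-\alpha$,
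$$2k+1+q+\beta\le n\le2d+\gamma+1\le4k-2q-1-2\beta-\gamma.$$
Since $3q\ge2k-2$, equality holds throughout. Using (3), we get
$$q=2\rho,\quad\beta=\gamma=0,\quad\xi=\alpha=q+1,\quad\tau=\sigma=k-\alpha,\quad n=2k+\alpha=2d+1.$$
In particular $5\le\alpha<k=w$. So $\xi<w$, and the head has type (a). Normalize $P=1$. By these equalities and (4), the colouring of $[1,y]$ is
$$1^k\,0^\alpha\,1^{k-\alpha}\,0^k\,1 .$$
The $U$-points of the tail form one run of length $2k+\alpha$.

Suppose the points $y+1,\dots,y+\alpha-1$ do not all have colour $1$. By Lemma 3, a nonempty set of them, together with some of the $k-\alpha+1$ ones in $[k+\alpha+1,y]$, has sum zero. This set has at most $k$ points. If $z$ is its maximum, then $z-2k\in[k+2,k+\alpha]$ has colour $0$. Adding zeros gives a block with ends $z-2k$ and $z$. At least $2k+1$ points of colour $U$ follow it, contradicting (C).

So $[y,y+\alpha-1]$ has colour $1$. If $U=1$, then $y$ begins a run of length $n+1=2d+2$, contradicting (S).

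If $U\ne1$, put $j=\Delta(y+\alpha)$. The interval $[k+\alpha+1,y+\alpha-1]$ begins with a one and contains $k$ ones and $k$ zeros. For $j\ne0$ we obtain a block with ends $k+\alpha+1$ and $y+\alpha$, of diameter $2k$. For $j=0$ we obtain a block with ends $k+\alpha$ and $y+\alpha$, of diameter $2k+1$. At least $n-1\ge2k+2$ points of colour $U$ follow, again contradicting (C).

### Step 4. The first run of the tail

The tail has type (a), so $G\cong\mathbb Z_m$. Let $U$ be its initial colour and $V$ its final colour. Let $a\ge\lambda$ be the length of its initial run. The first $V$-point of the tail is $p=y+a+1$. The $V$-points of the tail span a block $C$ of diameter
$$M-p=3k+q+\beta-a.$$

We first exclude the case $m=3$, $\tau>0$. Here $\beta=0$, $y=7$ and $M=15$. The head has type (a) with $\xi=\sigma=1$, so we may write it as $110100$. By (3) and (5), $\alpha=1$ and $\lambda=3$. We have $\Delta(7)\neq0$ by Claim 1. Also $\Delta(7)\ne2$, since the block $\{3,4,7\}$ would give $\alpha=0$. So $\Delta(7)=1$.

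For $U=0,1,2$ respectively, the set $\{5,6,9\}$, $\{4,7,8\}$ or $\{5,7,9\}$ is a block of diameter $4$. By (C), $p\in\{12,13\}$. In each case there is a 3-chain:

* If $p=12$, take $\{1,2,4\},\{8,9,11\},C$.
* If $p=13$ and $U=0$, take $\{1,2,4\},\{5,6,8\},\{9,10,12\}$.
* If $p=13$ and $U=1$ or $2$, take $[7,9]$ or $[6,8]$ respectively, followed by $[10,12]$ and $[13,15]$.

In all remaining cases $s\le k+q+\beta-1$. For $k\ge3$ this follows from (1) and (3), and for $k=2$ it follows from $s=k$.

It follows that $a\le s$. Indeed, if $a\ge2m$, the initial run contains two successive blocks of diameter $k$, followed by $C$. If $s<a\le2k+1$, it contains a block of diameter $s$, and $\operatorname{diam}C\ge k+q+\beta-1\ge s$. Either way we have a 3-chain. Consequently
$$\operatorname{diam}C\ge\max(2k+1,\ 2k+q+\beta-\tau). \tag{6}$$

**Claim 2.** *Either $\tau\le\beta$ or $\sigma+\tau\le\rho-1$.*

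*Proof.* Suppose $\tau>\beta$. Then the head has type (a), and we normalize $P=1$. We have $x_*=y-1$ and $x_\xi=y-1-k-\tau$. Put $n=k-\tau\in[1,k-1]$. If $a\le n+\beta-1$, then (5) gives $\sigma+\tau\le\rho-1$.

So assume $a\ge n+\beta$. We construct a block in $[1,p-1]$ of diameter $2k$ or $2k+1$, which contradicts (C) and (6).

*If $U=\Delta(y)=1$,* let $v$ be the first $P$-point after $x_\xi$. Let $r$ be the number of $X$-points between $v$ and $y$. Then $w\le r\le k$ and $y-v=\tau+r$. So $v+2k\in[y+n,y+n+\beta]$. The interval $[v,v+2k]$ contains $2k+1-r\ge m$ ones, including both ends.

*If $U=1$ and $\Delta(y)=j\in[2,k]$,* take $y$ and $m-j$ of the $\tau+n=k$ ones in $[x_\xi,y+n]$, including $y+n$.

*If $U\ne1$,* apply Lemma 3 to the $n$ points $y+1,\dots,y+n$. Some of them, which we may take to include $y+n$, have sum zero together with some of the $\tau$ ones in $[x_\xi,x_*]$.

In each of the last two cases we have a zero-sum set of at most $k$ points with maximum $y+n$. Complete it to a block using points of $A$, including $x_\xi$. This block has diameter $y+n-x_\xi=2k+1$. ∎

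By (5), $\sigma\le\rho-\beta+\tau$. So both alternatives in Claim 2 give
$$\sigma+\tau\le\rho+\beta\le q. \tag{7}$$
Since $\rho<q$, (6) now gives $\operatorname{diam}C\ge2k+\sigma+1$. By (C),
$$\text{no block in }[1,p-1]\text{ has diameter in }[2k,2k+\sigma+1]. \tag{8}$$

### Step 5. Completing zero-sum sets

Recall that $X=0$. Let $Z\subseteq[x_*+1,M]$ have sum zero, with $1\le|Z|\le k$ and $\max Z=z$. Let $o(Z)=z-x_*-|Z|$ be the number of points of $[x_*+1,z]$ omitted from $Z$.

Adding $X$-points of the head gives a block with ends $x_i$ and $z$ for each $1\le i\le\xi+|Z|$. The shortest of these has diameter at most $d+o(Z)$. Successive diameters differ by at most $\sigma+1$. This has two consequences.

**(L)** *If $z\ge p-1$, some block in $[1,z]$ ending at $z$ has diameter in $[2k,\max(2k+\sigma,\ d+o(Z))]$.*

Indeed, the longest of our blocks has diameter $z-x_1\ge k+\xi+a>2k$, by (5).

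**(T)** *If $z>p$ and $|Z|>a-q$, there is a 2-chain whose second block ends at $z$ and has diameter at most $k+\sigma+o(Z)$.*

To see this, let $A'=\{x_1,\dots,x_m\}$. By (5), $\xi+|Z|\ge m+1$. By (5) and (7),
$$z-x_{m+1}\ge\xi+a+1>k+q\ge k+\sigma\ge\operatorname{diam}A'.$$
Take the largest $i\in[m+1,\xi+|Z|]$ with $z-x_i\ge\operatorname{diam}A'$. If $i=\xi+|Z|$, then $z-x_i\le d+o(Z)$. Otherwise
$$z-x_i\le\operatorname{diam}A'+(x_{i+1}-x_i-1)\le k+\sigma.$$
This proves (T).

Now put $\Gamma=[x_*+1,p-1]$ and $e=y-x_*\ge1$, so that $|\Gamma|=e+a$. For either type of head, $\tau+e\le k+1$.

**Claim 3.** *No zero-sum subset of $\Gamma$ with at most $k$ points meets the tail.*

*Proof.* Suppose $Z$ is such a set, with $u\ge1$ points in the tail. We may take these points to be $y+1,\dots,y+u$. Then $o(Z)\le e$, so the shortest completion of $Z$ has diameter at most $2k+1$. Move its right end to $p-1$, one step at a time. Then move its left end through the points $x_i$ to $x_1$. The diameter increases in steps of at most $\sigma+1$ and finishes above $2k$. This contradicts (8). ∎

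If $U$ had order $u<m$, then $u\le m/2<a$, and $u$ points of the initial run would contradict Claim 3. So $U$ generates $G$. From now on, normalize $U=1$.

Give each point the *weight* in $[1,m]$ that represents its colour. Let $j\in[2,m]$ be the weight of a $V$-point, and let $\Omega$ be the total weight of $\Gamma$. By Claim 1, all weights in $\Gamma$ are at most $k$. We claim that
$$\text{either all of }\Gamma\text{ has colour }1,\quad\text{or}\quad\Omega\le k. \tag{9}$$

Suppose both fail. Select points of $[x_*+1,y]$ in order of decreasing weight, taking at least one, until their total weight $\omega$ is at least $m-a$. If one point is selected, then $\omega\le k$. If more are selected, then $\omega<2(m-a)<m$. Add $m-\omega\in[1,a]$ points of the initial run. The resulting set has weight $m$ and contains a point of weight at least $2$, so it has at most $k$ points. This contradicts Claim 3 and proves (9).

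In both cases of (9) we have $|\Gamma|\le d$. In the second case this is clear. In the first, a block of diameter $d$ inside $\Gamma$ would form a 3-chain with $A$ and $C$.

Thus $a\le d-1$, and (5) gives $\beta\le\rho-1$. In particular $k\ge5$, so $2q\ge k+1$. We deduce that
$$\sigma+\tau+1\le q+\beta,\qquad3\tau+1\le q+\beta,\qquad k+\tau+1\le2q+2\beta. \tag{10}$$
The first inequality follows from (7). If $\tau\le\beta$, the other two follow from $2\beta+1\le q$ and $2q\ge k+1$. Otherwise $\tau\ge1$, and Claim 2 gives $\rho\ge2\tau+1$. Then $q\ge4\tau+2$ and $2q-k-1=q-\rho-2\ge\rho-2\ge\tau$.

### Step 6. The final contradiction

The tail has at least $m$ points of colour $V$, so the following three cases are exhaustive.

**Case 1: $\Omega+j\le k$.** Let $z$ be least such that $[x_*+1,z]$ has weight at least $m$. Then $p<z\le y+k$. Write this weight as $m+r$. By (5),
$$r\le j-1\le k-\Omega-1\le k-a-2\le\rho-\sigma-2.$$
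In particular $r<q<a$. Delete $r$ points of the initial run from $[x_*+1,z]$, obtaining a set $Z$ of weight $m$. Since $p\in Z$, we have $|Z|\le k$. Also $|Z|>a-q$ and $o(Z)=r$.

By (T), there is a 2-chain ending at $z$ whose second diameter is less than $k+\rho$. At least $\ell-k\ge2k+1+2\rho$ points follow $z$, and they use only two colours. The more frequent colour spans a block of diameter at least $k+\rho$, which completes a 3-chain.

**Case 2: the tail has exactly $m$ points of colour $V$.** It then has $2k+q+\beta$ points of colour $U$, lying within $2k+\alpha$ consecutive points. So the number $\gamma$ of $V$-points between the first and last of them satisfies
$$\gamma\le\alpha-q-\beta\le k-\sigma-q-\beta.$$

If all of $\Gamma$ has colour $U$, apply (S) to these $U$-points together with $y$. This gives
$$q+\beta\le2\tau+\gamma\le k+\tau-q-\beta,$$
contradicting (10).

Otherwise $\Omega\le k$, and $\Gamma$ has a point of weight at least $2$. Let $Z$ consist of $\Gamma$ and the next $m-\Omega$ points of colour $U$. Then $Z$ has sum zero, $a<|Z|\le k$, $\max Z>p$ and $o(Z)\le\gamma$. By (T), a 2-chain ends at $\max Z$ with second diameter at most $k+\sigma+\gamma\le2k-q$. At least $k+q$ points of colour $U$ follow. They span a block of diameter at least $k+q-1\ge2k-q$, which completes a 3-chain.

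**Case 3: $\Omega+j\ge m$, and the tail has more than $m$ points of colour $V$.** Every integer in $[0,\Omega]$ is the weight of a subset of $\Gamma$. This is clear in the first case of (9). In the second, the initial run supplies $a$ points of weight $1$, and the rest of $\Gamma$ has total weight at most $k-a\le a$.

Let $Z$ consist of $p$ and a subset of $\Gamma$ of weight $m-j$. Then $Z$ has sum zero, $|Z|\le k$ and $o(Z)\le|\Gamma|\le d$. By (L) and (10), some block in $[1,p]$ has diameter at least $2k$ and at most
$$2k+\max(\sigma,2\tau)\le2k-1+q+\beta-\tau.$$

Let $p'$ be the second $V$-point of the tail. The $V$-points in $[p',M]$ span a block $C'$. By (C), $M-p'\le2k-2+q+\beta-\tau$. Hence $p'\ge y+d+3$. Also $p\le y+d$, because $a\le d-1$. All points of $[y+1,p'-1]$ other than $p$ have colour $U$.

Put $d'=\max(d,k+1)$. The $U$-points of $[y+1,y+1+d']$ span a block $E$ of diameter $d'$. Since $A,E,C'$ is not a 3-chain, we have $M-p'<d'$. Thus
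$$p'-y\ge\ell-d'+1.$$

If $\tau\ge1$, then $d'=d$, and (10) gives $p'-y\ge2k+2+q+\beta-\tau\ge2d+3$. So $[y+d+2,y+2d+2]$ has colour $U$. It spans a block of diameter $d$, which follows $A$ and $E$ in a 3-chain.

If $\tau=0$, then $p\le y+k$ and $p'\ge y+2k+2$. So $[y+k+1,y+2k+1]$ is a block of diameter $k$. It forms a 3-chain with $A$ and $C'$.

Every case gives a contradiction. This proves Theorem A. ∎

## 4. Proof of Theorem B

### The upper bound

For a finite set $S$ of coloured integers, let $\nu(S)$ be the number of distinct diameters of blocks in $S$.

**Lemma 4.**

1. *If $S$ is monochromatic, then $\nu(S)\ge|S|-k$.*
2. *If $S$ is coloured in a coset of a proper subgroup $K$, then $\nu(S)\ge|S|-k-|K|$.*
3. *In general, $\nu(S)\ge|S|/2-m$.*

*Proof.* For part 1, fix the left end and vary the right end.

For the other parts, note that if a block contains both ends of $S$, then $\nu(S)\ge1+\nu(S\setminus\{\max S\})$. By induction on $|S|$, we may therefore assume that no such block exists. We may also assume that the claimed bound is positive. Then Lemma 1 applies.

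For part 2, use induction on $|K|$ as well. By Lemma 1(ii), deleting at most $h$ points leaves a set coloured in a coset of $H$. If $H$ is trivial, apply part 1. Otherwise apply induction and $h+|H|\le|K|$.

For part 3, alternative (ii) gives in the same way $\nu(S)\ge|S|-k-m\ge|S|/2-m$. In alternative (i), some colour occurs at least $|S|/2-1$ times, and part 1 applies. ∎

Divide $[1,(4m-1)(3t-2)]$ into $3t-2$ intervals of $4m-1$ points. By Lemma 4, each contains blocks of at least $m$ different diameters. These diameters lie in $[k,4m-2]$, a set of $3m$ values. Since $m(3t-2)>3m(t-1)$, some diameter occurs in $t$ of the intervals.

### The lower bound

Let $n=\lceil\sqrt t\,\rceil-3\ge1$. A *section* consists of $2n$ short runs of length $k$, followed by $n$ long runs of length $2k$. Concatenate $n$ sections and colour the runs alternately $0$ and $1$. This colours $4kn^2$ points.

Call a monochromatic $m$-set *small*, *medium* or *large* according as its diameter is less than $2k$, lies in $[2k,3k-1]$, or is at least $3k$. Its diameter is at least $k$ plus the total length of the runs of the other colour that it jumps over.

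We claim that a chain of sets of one class, lying within $r$ consecutive sections, has at most $(n+2)r$ members.

* A small set lies in one long run, and a long run cannot contain two disjoint $m$-sets. So there are at most $nr$ small sets.
* A medium set jumps over exactly one run, and that run is short. Two members of a chain cannot jump over equal or adjacent runs. So there are at most $nr$ medium sets.
* For large sets, give each boundary between runs a weight equal to the average length of those two runs. The total weight is at most $4knr$. At most $2r$ boundaries separate a short run from a long one. A large set crossing none of these crosses at least two boundaries of weight $2k$, or at least four of weight $k$. Each boundary is crossed by at most one member of the chain. So there are at most $2r+nr$ large sets.

In any chain, the small sets come first, then the medium sets, then the large sets. The three classes therefore lie within $r_1$, $r_2$ and $r_3$ consecutive sections, where $r_1+r_2+r_3\le n+2$. The chain has at most $(n+2)^2<t$ members. Hence
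$$f_t(m)>4kn^2\ge4(m-1)(\sqrt t-3)^2.\qquad∎$$
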